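\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epoch}{\textsc{EpochAlgorithm}}

\title{Optimally Consistent $k$-Median for General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many center changes does it take to keep a good $k$-median clustering of a stream of $n$ points with aspect ratio $\Delta$? The best known algorithms make $k\cdot\mathrm{polylog}(n,\Delta)$ changes. We show that the answer is $\Theta(\min\{n,k\log(2+n\Delta/k)\})$ for every $k\ge2$. The upper bound is deterministic and loses almost nothing in approximation: for every fixed $\eps>0$, any offline $\alpha$-approximation can be maintained with ratio $(1+\eps)\alpha$ and this number of changes.

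The method also handles deletions. It maintains a constant-factor approximation with $O(1)$ center changes per update in the worst case. The previous bounds were $O(\log^2\Delta)$ amortized and $O(\log^3\Delta)$ in the worst case.
\end{abstract}

\section{Introduction}

In the $k$-median problem we choose $k$ centers in a metric space so as to minimize the total distance from the input points to their nearest centers. When the points arrive over time, the centers have to follow them, and every change may be costly for whoever uses the clustering. Lattanzi and Vassilvitskii~\cite{LV17} called the total number of center changes the \emph{consistency} of an algorithm. They showed that a constant-factor approximation needs $\Omega(k\log(n/k)+k\log(\Delta/k))$ changes on sufficiently long streams, even if the stream is known in advance. They also gave an algorithm with $k^2\cdot\mathrm{polylog}(n,\Delta)$ changes.

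Fichtenberger, Lattanzi, Norouzi-Fard and Svensson~\cite{FLNS21} reduced this to $k\cdot\mathrm{polylog}(n,\Delta)$ with a randomized algorithm whose approximation ratio is a large constant. Chan, Jiang, Wu and Zhao~\cite{CJWZ25} obtained ratio $(1+\eps)\alpha^2$ from any offline $\alpha$-approximation, again with $k$ times a polylogarithmic number of changes. When deletions are allowed, one counts changes per update. Following~\cite{BCGLP24}, Bhattacharya, Costa and Farokhnejad~\cite{BCF25} gave a constant-factor approximation with $O(\log^2\Delta)$ amortized changes, and Fan~\cite{Fan26} gave one with $O(\log^3\Delta)$ changes in the worst case. All these bounds exceed the lower bounds by polylogarithmic factors.

\paragraph{Our Results.} We remove these factors. Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm with ratio $(1+\eps)\alpha$ and consistency
\[
O\bigl(\eps^{-5}\min\{n,\;k\log(2+n\Delta/k)\}\bigr).
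\]
For fixed $\eps$ this is optimal for all $n\ge k\ge 2$ and all $\Delta$ (Proposition~\ref{prop:lower}). So knowledge of the future saves only a constant factor in the worst-case number of changes. The theorem holds in the model of~\cite{FLNS21}, where both the algorithm and the optimum pick their centers among the points seen so far. Local search~\cite{Arya04} gives ratio $3+\eps$ in polynomial time, and exhaustive search gives ratio $1+\eps$.

\paragraph{Extensions to Other Settings.} Under insertions and deletions we obtain ratio $(1+\eps)\alpha$ with $O(\eps^{-4})$ amortized changes (Theorem~\ref{thm:dynamic}). We also obtain a constant ratio with $O(1)$ changes in \emph{every} update (Theorem~\ref{thm:worst}). For insertion streams, one algorithm achieves this worst-case bound together with the optimal total.

Our algorithms take polynomial time apart from the offline calls, but they do not match the $\widetilde O(k)$ update time of~\cite{BCF25,Fan26}. We treat only $k$-median, and we have not optimized the constants or the powers of $\eps$.

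\paragraph{Further related works.} For $k$-center, a constant number of changes per update was achieved in~\cite{LHGRJ24,FS25}. Consistent $k$-median with outliers is studied in~\cite{GKLX21}.

\section{Overview of Our Approach}

We keep the epoch structure of~\cite{FLNS21}. If $\ell$ centers can be closed cheaply, then the freed slots absorb the next $\Omega(\ell)$ updates, and we can afford $O(\ell+1)$ changes afterwards. As in~\cite{BCF25}, we also use that the optimum cannot drop much during such an epoch. The logarithmic factors in this scheme have two sources.

The first is the repair of \emph{robust} centers, which are centers that are good at many scales. Earlier algorithms store such centers and repair them when they become invalid, and one update can set off many repairs. We solve each epoch from scratch instead. From every center we run a descent through shrinking balls, similar to those of~\cite{MP03,FLNS21}, which ends at a piece of the input that we call its \emph{core}. The descent is canonical: in a concentrated cluster it forgets where it started. Our main structural lemma says that any two good solutions have the same cores, apart from a number proportional to the number of cheaply closable centers and updated points. The bound does not depend on the history. This lets us spread the changes over the epoch, using a gradual migration like that of~\cite{Fan26}.

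The second source is the sketch that compresses the stream. We give each arriving point the radius at which its ball becomes expensive, as in~\cite{MP03}, and cut the stream into \emph{blocks} of small total radius. A block can be replaced by $k$ weighted updates. A potential function that sums a covering problem over all scales shows that there are only logarithmically many blocks. The radii play the role of online sensitivities, whose sum was bounded with a squared logarithm in~\cite{CWZ23}. The potential plays the role of the log-determinant in online row sampling~\cite{CMP16}.

\paragraph{Roadmap.} Section~\ref{sec:prelim} states the results and Section~\ref{sec:cores} defines cores. Section~\ref{sec:epoch} describes the dynamic algorithm, and Sections~\ref{sec:changes} and~\ref{sec:cost} bound its changes and its cost. Section~\ref{sec:main} proves the main theorem and Section~\ref{sec:worst} the worst-case bounds. The lower bound is in the appendix.

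\section{Preliminaries and Formal Statement of the Main Result}\label{sec:prelim}

Let $(X,d)$ be a finite metric space, and let $B(x,r)$ denote a closed ball. An \emph{instance} $P$ assigns a nonnegative integer weight $w(p)$ to each $p\in X$; we also view it as a multiset. Its support is $\supp P$, and $P|C$ is its restriction to a set $C$. We put $\cost(U,P)=\sum_p w(p)\,d(p,U)$, where $d(p,\emptyset)=\infty$ and the empty instance has cost $0$. Let $\OPT_j^F(P)$ be the least cost of at most $j$ centers from $F$, and let $\OPT_j=\OPT_j^X$. Moving each center to its nearest point of the support shows that
\begin{equation}\label{eq:two}
\OPT_j(P)\le\OPT_j^F(P)\le2\,\OPT_j(P)\qquad\text{if }\supp P\subseteq F.
\end{equation}

An \emph{insertion} raises the weight of one point by one. An \emph{update} changes the weight of one point arbitrarily. At time $t$ the instance is $P_t$, and the algorithm knows only a set $F_t$ of \emph{candidate} centers and their distances. The sets $F_t$ grow with $t$, and $F_t$ contains every point that has been in the input so far. The model of~\cite{FLNS21} is the case in which $F_t$ contains nothing else. The case $F_t=X$ is also covered. Ties are broken by a fixed order on $X$, say the order of first appearance among the candidates. We start from $U_0=\emptyset$ and call $|U_t\setminus U_{t-1}|$ the number of changes at time $t$.

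We are given a deterministic offline algorithm that returns a set $A_j(P,F)\subseteq F$ of at most $j$ centers with cost at most $\alpha\,\OPT_j^F(P)$, and returns $\emptyset$ on the empty instance. We treat $\alpha$ as a constant and put $\beta=2\alpha$. For a stream of $n$ insertions in which distinct points have distances in $[1,\Delta]$, put
\[
L=\log_2(2+n\Delta/k).
\]
The algorithms do not need to know $n$ or $\Delta$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a deterministic algorithm that, on every stream of $n\ge k$ insertions, outputs sets $U_t\subseteq F_t$ of at most $k$ centers such that
\begin{enumerate}
\item $\cost(U_t,P_t)\le(1+\eps)\,\alpha\,\OPT_k^{F_t}(P_t)$ for every $t$;
\item $\sum_t|U_t\setminus U_{t-1}|=O(\eps^{-5}\min\{n,kL\})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dynamic}
Starting from any instance, the first guarantee of Theorem~\ref{thm:main} can be maintained deterministically through $N$ updates with $O(\eps^{-2}k+\eps^{-4}N)$ changes in total. The candidate set may grow at any time, and this does not count as an update.
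\end{theorem}

\begin{theorem}\label{thm:worst}
Starting from the empty instance, a deterministic algorithm maintains at most $k$ centers $U_t\subseteq\supp P_t$ of cost $O(\OPT_k(P_t))$ with $O(1)$ changes per update. For streams of $n\ge k$ insertions, a deterministic algorithm maintains at most $k$ centers $U_t\subseteq F_t$ of cost $O(\OPT_k(P_t))$ with $O(1)$ changes per insertion and $O(\min\{n,kL\})$ changes in total.
\end{theorem}

In the proofs we obtain ratio $(1+O(\eps))\alpha$, which suffices after rescaling $\eps$. We use two standard facts; see~\cite{BCGLP24}. First, if $P$ and $P'$ agree outside a set $D\subseteq F$, then
\begin{equation}\label{eq:lazy}
\cost(U\cup D,P')\le\cost(U,P),\qquad\text{and so}\qquad\OPT^F_{j+|D|}(P')\le\OPT^F_j(P).
\end{equation}
Second, if $y$ is a point of $Y$ nearest to $p$, and $\pi(y)$ is a point of $U$ nearest to $y$, then
\begin{equation}\label{eq:proj}
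d(p,\pi(y))\le d(p,y)+d(y,U)\le d(p,U)+2\,d(p,Y).
\end{equation}

\begin{lemma}\label{lem:thin}
Let $0\le q\le m<j$ be integers with $m\ge1$, and let $|Y|\le j-m$. Then
\[
\OPT^F_{j-q}(P)\le\OPT^F_j(P)+\frac{2q}{m}\,\cost(Y,P).
\]
\end{lemma}
\begin{proof}
Write an optimal solution as a list of $j$ centers, with repetitions if necessary. Assign every point of $P$ and of $Y$ to a nearest entry. At least $m$ entries receive no point of $Y$. By~\eqref{eq:proj}, deleting any set of these entries raises the cost of each of their points $p$ by at most $2d(p,Y)$. Delete the $q$ entries for which the sum of these bounds is smallest.
\end{proof}

\section{Canonical Cores}\label{sec:cores}

Put $\theta=\eps/100$. Let $P$ be an instance and $V$ a set of at least two centers. For $v\in V$, let $g(v)=d(v,V\setminus\{v\})$, and let the \emph{zone} of $v$ be $Z(v)=\{x:d(x,v)<g(v)/2\}$. Zones are disjoint, and $v$ is the unique nearest center of each point of $Z(v)$. Let $r(v)$ be the largest power of two that is at most $g(v)/5$. Throughout, powers of two may have negative exponents.

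\begin{definition}
The \emph{descent} from $v$ starts at $y_{-1}=v$. Step $i=0,1,\dots$ has scale $r_i=r(v)/2^i$. It lets $y_i$ be the first point of $\supp P\cap B(y_{i-1},5\theta r_i)$ that maximizes $w(B(y_i,\theta r_i))$. The step \emph{succeeds} if such a point exists and
\[
w(B(y_i,\theta r_i))\ge0.9\,w(B(y_i,r_i)).
\]
The descent stops at the first failure. The \emph{core} of $v$ in $(V,P)$ is the instance $P|B(y_m,r_m)$, where $m$ is the last successful step. If step $0$ fails, or if $V=\{v\}$, the core is a unit weight at $v$.
\end{definition}

If no step fails, then from some step on the ball contains a single point of the support and its content no longer changes. We let $m$ be any such step. The descent inspects only points within distance $(1+10\theta)r(v)\le1.1\,r(v)$ of $v$, and $B(v,2r(v))\subseteq Z(v)$.

We first show that a good center for the core is a good center for the whole cluster. We use the following observation. Suppose that an instance $K$ has weight $M$, of which at least $0.9M$ lies in $B(z,\sigma)$. For that part, $d(p,y)-d(p,z)\ge d(y,z)-2\sigma$, and for the rest, $d(p,y)-d(p,z)\ge-d(y,z)$. Hence, for every $y$,
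\begin{equation}\label{eq:maj}
\cost(y,K)-\cost(z,K)\ge M\bigl(0.8\,d(y,z)-1.8\,\sigma\bigr).
\end{equation}

\begin{lemma}\label{lem:quality}
Let $\kappa\ge1+\eps$. For each $v\in V$ with core $K$, choose a point $z$ such that
\[
\cost(z,K)\le(1+\theta)\min_{y\in\supp K}\cost(y,K)\qquad\text{and}\qquad\cost(z,K)\le\kappa\,\cost(v,K).
\]
Then the set $Y$ of chosen points satisfies $\cost(Y,P)\le\kappa\,\cost(V,P)$.
\end{lemma}
\begin{proof}
Assign every point to a nearest center of $V$. We show that replacing $v$ by $z$ raises the cost of the points assigned to $v$ by a factor of at most $\kappa$. If $K$ is a unit weight at $v$, then $z=v$.

Otherwise, let $M$ be the weight of $K$. We have $\cost(z,K)-\cost(y_m,K)\le\theta\,\cost(y_m,K)\le\theta r_mM$. Applying~\eqref{eq:maj} to the ball $B(y_m,\theta r_m)$ gives $d(z,y_m)\le3.5\,\theta r_m$. Summing the lengths of the steps gives $d(z,y_j)\le5\theta r_j$ for all $0\le j\le m$. In particular, $\delta:=d(v,z)\le10\theta r_0$.

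Let $j\le m$ be the largest index with $\delta\le36\theta r_j$, and let $K_j=P|B(y_j,r_j)$. This ball lies in $Z(v)$, so its points are assigned to $v$. If $j=m$, then $\cost(z,K_j)\le\kappa\,\cost(v,K_j)$ by assumption. If $j<m$, then $\delta>18\theta r_j$, and $B(z,6\theta r_j)$ contains at least $0.9$ of the weight of $K_j$. So~\eqref{eq:maj} gives $\cost(z,K_j)\le\cost(v,K_j)$.

Finally, a point $p\notin B(y_j,r_j)$ has $d(p,v)\ge r_j-41\theta r_j\ge r_j/2$. Therefore $d(p,z)\le d(p,v)+\delta\le(1+72\theta)\,d(p,v)\le\kappa\,d(p,v)$.
\end{proof}

\section{Description of \epoch}\label{sec:epoch}

We now describe the algorithm of Theorem~\ref{thm:dynamic}. Put
\[
\Gamma=\frac{800}{\theta},\qquad\Lambda=4\beta^2(\Gamma+1),\qquad\gamma=\frac{\eps}{24\beta\Lambda}=\Theta(\eps^2).
\]
Time is divided into epochs. Within an epoch, $P$ denotes the instance at its start and $F$ the current candidate set.

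\paragraph{Step 1: Reserving Slots.} At the start of the epoch, compute $a_j=\cost(A_j(P,F),P)$ for $j=1,\dots,k$. By~\eqref{eq:two}, $\OPT_j(P)\le a_j\le\beta\,\OPT_j(P)$. Let $\ell$ be the largest integer in $[0,k-1]$ with $a_{k-\ell}\le\Lambda a_k$. Set $T=\lfloor\gamma\ell\rfloor$ and $V=A_{k-T}(P,F)$.

\paragraph{Step 2: Handling Updates.} Each core of $(V,P)$ has a \emph{representative}, chosen in Step~3. Let $Y$ be the set of representatives and $D$ the set of points updated since the epoch started. The output is $Y\cup D$. The epoch absorbs $T$ updates, so $|Y\cup D|\le k$. The update after these starts the next epoch.

\paragraph{Step 3: Using New Candidates.} Whenever $F$ grows, compute $A_{k-T}(P,F)$. If its cost on $P$ is less than $\cost(V,P)/(1+\eps)$, it replaces $V$.

When a core appears, its representative is an optimal $1$-median of it in $F$. A core that is still present after $V$ is replaced, or after a new epoch starts, keeps its representative. Here cores are compared as weighted instances. Whenever a representative costs more than $1+\theta$ times an optimal $1$-median of its core in $F$, that $1$-median replaces it.

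\medskip
The choice of $T$ makes the optimum insensitive to the reserved slots.

\begin{lemma}\label{lem:stable}
For every $G\supseteq\supp P$, we have $\OPT^G_{k-4T}(P)\le(1+\eps)\,\OPT^G_{k+2T}(P)$.
\end{lemma}
\begin{proof}
Assume $T\ge1$. Apply Lemma~\ref{lem:thin} with $j=k+2T$, $m=\ell+2T$, $q=6T$ and the solution of cost $a_{k-\ell}$. We have $2q/m\le12\gamma$ and $a_{k-\ell}\le\Lambda\beta\,\OPT_k(P)\le\Lambda\beta\,\OPT^G_{k-4T}(P)$. Hence $(1-\eps/2)\,\OPT^G_{k-4T}(P)\le\OPT^G_{k+2T}(P)$.
\end{proof}

Replacements only lower the cost of $V$. So every set $V$ used in the epoch satisfies
\begin{equation}\label{eq:V}
\cost(V,P)\le\beta\,\OPT_{k-T}(P)\le2\beta\,\OPT_{k+T}(P)\le2\beta\,\OPT_k(P).
\end{equation}

\section{Bound on the Number of Changes}\label{sec:changes}

The analysis rests on the following lemma, which we prove in Section~\ref{sec:rigid}. It says that two solutions can differ in many cores only if many centers can be closed cheaply.

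\begin{lemma}\label{lem:rigid}
Let $P$ and $P'$ agree outside a set $D$, and let $P^\circ=P|(X\setminus D)$. Let $V$ and $V'$ have at most $k$ centers each. There is an integer $0\le q<k$ such that
\[
\OPT_{k-q}(P^\circ)\le(\Gamma+1)\bigl(\cost(V,P)+\cost(V',P')\bigr)
\]
and at most $12q+2|D|+1$ cores of $(V',P')$ are not cores of $(V,P)$.
\end{lemma}

\subsection{Consistency Analysis}

\begin{lemma}\label{lem:newcores}
Let $V$ be used in an epoch with parameters $P,\ell,T$. Let $V'$ be used in the same or the next epoch, with parameters $P',\ell',T'$. Then at most $12\max\{\ell,\ell'\}+15(T+1)$ cores of $(V',P')$ are not cores of $(V,P)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rigid} with $|D|\le T+1$. It suffices to show that $q^*:=q-T-1$ is at most $\max\{\ell,\ell'\}$, so assume $q^*\ge0$. Let $P^*$ be whichever of $P$ and $P'$ has the larger value of $\OPT_k$. By~\eqref{eq:lazy} and~\eqref{eq:V},
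\[
\OPT_{k-q^*}(P^*)\le\OPT_{k-q}(P^\circ)\le4\beta(\Gamma+1)\,\OPT_k(P^*).
\]
So $a_{k-q^*}\le\Lambda a_k$ in the epoch of $P^*$. The definition of $\ell$ or $\ell'$ gives the claim.
\end{proof}

In one epoch, the cost of $V$ stays between $\OPT_{k-T}(P)$ and $\beta\,\OPT_{k-T}(P)$. Hence $V$ is replaced at most $\log_{1+\eps}\beta=O(1/\eps)$ times. A completed epoch accounts for $T+1>\gamma\ell$ updates, and the last epoch has $\ell<k$. So the sum of $\ell+T+1$ over all epochs is $O(k+N/\gamma)$. By Lemma~\ref{lem:newcores}, cores appear $O(\eps^{-1}(k+N/\gamma))$ times in total, including the at most $k$ initial ones.

The first representative of a core $K$ costs at most $2\,\OPT_1(K)$, by~\eqref{eq:two}. Each replacement divides this cost by more than $1+\theta$. So each appearance of a core leads to $O(1/\eps)$ representatives. Every new center is a newly chosen representative or an updated point. The total number of changes is therefore $O(\eps^{-2}k+\eps^{-4}N)$.

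\subsection{Proof of Lemma~\ref{lem:rigid}: Good Solutions Share Their Cores}\label{sec:rigid}

If $|V'|\le1$, take $q=0$. If $|V|\le1$, take $q=k-1$. Now assume that both sets have at least two centers. For a center of $V'$, the quantities $g$, $r$ and $Z$ are taken with respect to $V'$. Let $w^\circ$ be the weight function of $P^\circ$, and put $c(p)=d(p,V)+d(p,V')$.

\paragraph{Cheap Centers.} Assign each point to a nearest center of $V$, and let $C_v$ be the set assigned to $v$. Call $v$ \emph{cheap} if
\[
w^\circ(C_v)\,g(v)\le\Gamma\sum_{p\in C_v}w^\circ(p)\,c(p).
\]
Define cheap centers of $V'$ symmetrically. Let $b$ and $b'$ be the numbers of cheap centers in $V$ and $V'$, and put $q=\lceil\max\{b,b'\}/3\rceil<k$.

Suppose that $b\ge b'$; the other case is symmetric. Join each center of $V$ to a nearest other center. Every subgraph of this graph has at most as many edges as vertices, so the graph is $3$-colorable. Hence it has an independent set of $q$ cheap centers. Close them, and send each $C_v$ to the neighbor chosen by $v$, which stays open. The cost on $P^\circ$ rises by at most $\Gamma\sum_pw^\circ(p)c(p)$. This proves the bound on $\OPT_{k-q}(P^\circ)$.

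\paragraph{Pairing the Other Centers.} If $v\in V$ is not cheap, then $w^\circ(C_v)>0$ and the average of $c(p)$ over $C_v$ is less than $g(v)/\Gamma$. Since $d(v,V')\le c(p)$ on $C_v$, we get $d(v,V')<g(v)/\Gamma$. By Markov's inequality,
\begin{equation}\label{eq:conc}
w^\circ(B(v,s))>0.9\,w^\circ(C_v)\ge0.9\,w^\circ(Z(v))\qquad\text{for }s=10g(v)/\Gamma.
\end{equation}
Call a nearest center of $V'$ the \emph{partner} of $v$. It lies in $Z(v)$, so different centers have different partners. The same definitions and facts apply to $V'$. If a center and its partner are both not cheap, then they are partners of each other. We call them a \emph{pair}; these play the role of the well-separated pairs of~\cite{FLNS21}. At most $b'+b$ centers of $V'$ are in no pair.

Consider a pair $(v,v')$ with $g(v)>4g(v')$. Let $u'$ be a center of $V'\setminus\{v'\}$ nearest to $v'$. Then $d(v,u')\le(1+1/\Gamma)g(v')<g(v)/2$, so $u'\in Z(v)$. The center $u'$ must be cheap, since otherwise $v$ would be the partner of both $u'$ and $v'$. As zones are disjoint, there are at most $b'$ such pairs. Symmetrically, at most $b$ pairs have $g(v')>4g(v)$. Finally, at most $2|D|$ pairs have a point of $D$ in one of their two zones.

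We discard all these pairs. At most $2b+2b'+2|D|\le12q+2|D|$ centers of $V'$ are now unpaired or discarded. It remains to show that the two centers of any remaining pair have the same core.

\paragraph{Merging the Descents.} Let $(v,v')$ be such a pair. By symmetry, assume that $r:=r(v)\ge r':=r(v')$; then $r'\ge r/4$. Since $g(v)<10r$, we have $d(v,v')\le s<\theta r/8$. Both descents therefore inspect only $B(v,2r)\subseteq Z(v)$, where $P$, $P'$ and $P^\circ$ agree. Put $W=w^\circ(Z(v))$.

Fix a power of two $\rho\in[r',r]$, so that $2s\le\theta\rho$. By~\eqref{eq:conc}, there is a support point $y\in B(v,s)$, and it has $w(B(y,\theta\rho))>0.9W$. Conversely, if $y\in B(v,r)$ has $w(B(y,\theta\rho))>0.9W$, then its ball meets $B(v,s)$, and so $d(v,y)\le1.5\,\theta\rho$. Let $y(\rho)$ be the first support point of $B(v,1.5\,\theta\rho)$ that maximizes $w(B(y,\theta\rho))$.

A step of scale $\rho$ from any $x\in B(v,3\theta\rho)$ searches the ball $B(x,5\theta\rho)$. This ball contains $B(v,1.5\,\theta\rho)$ and lies in $B(v,r)$, so the step selects $y(\rho)$. It succeeds because $B(y(\rho),\rho)\subseteq Z(v)$. Moreover, $y(\rho)\in B(v,3\theta\rho/2)$, so the argument applies again at the next scale if $\rho>r'$. It applies initially to $v$ at scale $r$ and to $v'$ at scale $r'$. Thus both descents succeed at scale $r'$ with the same point $y(r')$. From then on they are identical, so the cores are equal.\qed

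\section{Cost Analysis of \epoch}\label{sec:cost}

Consider a time $t$ in an epoch, and let $F=F_t$. Each representative is a $(1+\theta)$-approximate $1$-median of its core among the candidates, and $F$ contains $V$ and $\supp P$. So Lemma~\ref{lem:quality} applies with $\kappa=1+\eps$. Using in turn~\eqref{eq:lazy}, that lemma, Step~3, Lemma~\ref{lem:stable} and~\eqref{eq:lazy} again, we obtain
\begin{align*}
\cost(Y\cup D,P_t)&\le\cost(Y,P)\le(1+\eps)\,\cost(V,P)\le(1+\eps)^2\alpha\,\OPT^F_{k-T}(P)\\
&\le(1+\eps)^3\alpha\,\OPT^F_{k+T}(P)\le(1+\eps)^3\alpha\,\OPT^F_k(P_t).
\end{align*}
Together with Section~\ref{sec:changes}, this proves Theorem~\ref{thm:dynamic}.

\section{Consistent $k$-Median Algorithm and Analysis}\label{sec:main}

We now prove Theorem~\ref{thm:main}; assume $\eps\le1/4$. We run the algorithm of Theorem~\ref{thm:dynamic} with the true candidate sets $F_t$, but on an instance $Q$ that changes rarely. Note that $\OPT_k(P_t)$ is nondecreasing in $t$.

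\paragraph{The Opening Stage.} This stage lasts while $|\supp P_t|\le2k$. When the weight of a point in $P_t$ exceeds $1+\eps$ times its weight in $Q$, we copy the true weight to $Q$. Thus $Q\le P_t\le(1+\eps)Q$ pointwise, and only a factor $1+\eps$ is lost in the ratio. A point of final weight $n_x$ is updated at most $1+\log_{1+\eps}n_x$ times. By concavity, the stage makes $O(\min\{n,kL/\eps\})$ updates.

After this stage there are more than $2k$ distinct points. Each center is at distance less than $1/2$ from at most one of them, so $k/2\le\OPT_k(P_t)\le t\Delta$.

\paragraph{Blocks.} The rest of the stream is divided into blocks. When a block starts, at time $s$, we set $Q=P_s$ and restart the dynamic algorithm. The \emph{price} $\lambda$ of the block is the largest power of two that is at most the maximum of $\cost(A_k(P_{s'},F_{s'}),P_{s'})/(\beta k)$ over the block starts $s'\le s$. Prices never decrease, and
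\begin{equation}\label{eq:price}
\frac{\OPT_k(P_s)}{2\beta k}<\lambda\le\frac{\OPT_k(P_s)}{k},\qquad\text{so}\qquad\frac1{4\beta}\le\lambda\le\frac{n\Delta}{k}.
\end{equation}
A point $p$ that arrives at time $t>s$ is handled as follows.
\begin{enumerate}
\item Its \emph{radius} $\rho(p)$ is the least power of two $\rho$ with $\rho\cdot|P_t\cap B(p,\rho)|\ge\lambda$.
\item If the radii of the points that arrived after time $s$ sum to more than $\eps k\lambda$, a new block starts at time $t$. Otherwise $p$ becomes \emph{pending}.
\item Suppose that some pending point $x$ of radius $r$ has at least $\eps\lambda/r$ pending points of radius $r$ in $B(x,4r)$. Then we \emph{flush} these points: they stop being pending, and their number is added to the weight of $x$ in $Q$.
\end{enumerate}
If no flush was possible before $p$ arrived, then any possible flush includes $p$, and none is possible after it. So each insertion causes at most one flush. A flush removes total radius at least $\eps\lambda$, so a block has at most $k$ flushes. Since $\rho(p)\le\lambda$, every completed block lasts more than $\eps k$ time steps.

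We write $Q=P_s+E$, where $E$ is the weight added by the flushes of the current block. The analysis needs two lemmas, which are proved below.

\begin{lemma}\label{lem:error}
At every time $t$ of a block, every nonempty set $U$ satisfies
\[
(1-2\eps)\,\cost(U,P_t)-4\eps\,\OPT_k(P_t)\le\cost(U,P_s+E)\le\cost(U,P_t)+4\eps\,\OPT_k(P_t).
\]
\end{lemma}

\begin{lemma}\label{lem:blocks}
The number of blocks is $O(L/\eps)$.
\end{lemma}

\paragraph{Approximation Ratio.} The upper bound of Lemma~\ref{lem:error} gives $\OPT^{F_t}_k(Q)\le(1+4\eps)\,\OPT^{F_t}_k(P_t)$. The output is $(1+\eps)\alpha$-approximate for $Q$. By the lower bound of the lemma, its ratio for $P_t$ is at most
\[
\frac{(1+\eps)(1+4\eps)\alpha+4\eps}{1-2\eps}=(1+O(\eps))\alpha.
\]

\paragraph{Consistency of the Solution.} By Theorem~\ref{thm:dynamic}, the opening stage causes $O(\eps^{-5}\min\{n,kL\})$ changes, and each block causes $O(\eps^{-4}k)$ changes, including the restart. There are $O(\eps^{-1}\min\{n/k,L\})$ blocks. This proves Theorem~\ref{thm:main}.

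\subsection{Proof of Lemma~\ref{lem:error}: The Error Within a Block}

A flushed point $p$ moves by at most $4\rho(p)$. We show that the pending points cost at most
\begin{equation}\label{eq:pending}
3\sum_{p\text{ pending}}\rho(p)+2\eps\,\cost(U,P_t).
\end{equation}
The lemma then follows, because the radii of all flushed and pending points sum to at most $\eps k\lambda\le\eps\,\OPT_k(P_t)$.

No flush is possible, so every ball of radius $2r$ contains fewer than $\eps\lambda/r$ pending points of radius $r$. Scan the pending points by nondecreasing radius. Select $p$ if $d(p,x)>\rho(p)+\rho(x)$ for all previously selected $x$, and in that case assign $p$ to itself. Otherwise, assign $p$ to a selected $x$ that violates the inequality. In both cases $\rho(x)\le\rho(p)$ and $d(p,x)\le2\rho(p)$.

The balls $B(x,\rho(x))$ of the selected points are disjoint. Summing over powers of two, the number of points assigned to $x$ is at most
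\[
\sum_{r\ge\rho(x)}\frac{\eps\lambda}{r}=\frac{2\eps\lambda}{\rho(x)}\le2\eps\,|P_t\cap B(x,\rho(x))|.
\]
Each of them satisfies $d(p,U)\le3\rho(p)+d(y,U)$ for every $y\in B(x,\rho(x))$. Averaging over $y\in P_t\cap B(x,\rho(x))$ and summing gives~\eqref{eq:pending}.\qed

\subsection{Proof of Lemma~\ref{lem:blocks}: The Number of Blocks}

Let $R$ be the least power of two that is at least $\Delta$. Since $Rt\ge\OPT_k(P_t)\ge\lambda$, all radii are at most $R$. For the analysis, define
\[
\Phi_P(r,\mu)=\min_{S\subseteq X}\Bigl(|S|+\mu\,\bigl|\{p\in P:d(p,S)>r\}\bigr|\Bigr),\qquad
\Psi_\lambda(P)=\sum_{r\le R}\Phi_P(r,r/\lambda),
\]
where $r$ ranges over powers of two. The sum converges because $\Phi_P(r,\mu)\le\mu n$. Both quantities are nondecreasing under insertions. We establish three properties of $\Psi$.

\paragraph{A Block Raises the Potential.} If a block with price $\lambda$ starts at time $s$ and the next one starts at time $s'$, then
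\begin{equation}\label{eq:gain}
\Psi_\lambda(P_{s'})-\Psi_\lambda(P_s)\ge\eps k/4.
\end{equation}
Fix $r$ and put $\mu=r/\lambda$. Let $I$ be the multiset of points that arrive in $(s,s']$ and receive radius $4r$. Let $S$ attain $\Phi_{P_{s'}}(r,\mu)$, and let $S_0$ consist of the points of $S$ within distance $r$ of $I$.

For $x\in S_0$, let $p$ be the last point of $I$ to arrive in $B(x,r)$. At that time, $B(p,2r)\supseteq B(x,r)$ contained fewer than $\lambda/(2r)$ points, since $\rho(p)>2r$. Hence
\[
\mu\,|P_s\cap B(x,r)|+\mu\,|I\cap B(x,r)|\le1.
\]
Using $S\setminus S_0$ as a solution for $P_s$, we get
\[
\Phi_{P_{s'}}(r,\mu)-\Phi_{P_s}(r,\mu)\ge\mu\,|\{p\in I:d(p,S)>r\}|+\sum_{x\in S_0}\bigl(1-\mu\,|P_s\cap B(x,r)|\bigr)\ge\mu\,|I|.
\]
Summing over $r$ shows that $\Psi_\lambda$ rises by at least $\sum_p\rho(p)/(4\lambda)>\eps k/4$.

\paragraph{Doubling the Price Loses Little.} For every $P=P_t$ after the opening stage and every $\lambda>0$,
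\begin{equation}\label{eq:double}
\Psi_\lambda(P)\le\Psi_{2\lambda}(P)+4k+1+4\,\OPT_k(P)/\lambda.
\end{equation}
Let $U$ attain $\OPT_k(P)$. For each power of two $r$, choose a maximal set $N_r\subseteq U$ with pairwise distances greater than $r$, in such a way that $N_{2r}\subseteq N_r$. This is done by starting from a single point at large $r$ and extending greedily.

Let $S$ attain $\Phi_P(2r,\mu)$, and put $S'=\{y\in N_{r/2}:d(y,S)\le3r\}$. No two points of $N_{8r}$ lie within $3r$ of the same point, so $|S'|\le|S|+|N_{r/2}\setminus N_{8r}|$. A point within $2r$ of $S$ and within $r/2$ of $U$ is within $r$ of $S'$. Therefore
\[
\Phi_P(r,\mu)\le\Phi_P(2r,\mu)+|N_{r/2}\setminus N_{8r}|+\mu\,|\{p\in P:d(p,U)>r/2\}|.
\]
Put $\mu=r/\lambda$ and sum over $r\le R$. The first terms sum to $\Psi_{2\lambda}(P)+\Phi_P(2R,R/\lambda)\le\Psi_{2\lambda}(P)+1$. The second terms sum to at most $4k$, as each point of $U$ is counted at most four times. The third terms sum to at most $4\,\cost(U,P)/\lambda$. This proves~\eqref{eq:double}.

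\paragraph{The Potential Is Bounded.} If a block with price $\lambda$ starts at time $s$, then $\Psi_\lambda(P_s)=O(kL)$. Indeed, the scales $r\le k\lambda/n$ contribute at most $\sum_r rn/\lambda\le2k$, by taking $S=\emptyset$. By~\eqref{eq:price}, there are $O(L)$ other scales. For these, let $S$ be an optimal set of $k$ centers. They contribute $O(kL)+2\,\OPT_k(P_s)/\lambda=O(kL)$.

\paragraph{Counting the Blocks.} Let block $i$ start at time $s_i$ with price $\lambda_i$, and put $\psi_i=\Psi_{\lambda_i}(P_{s_i})\ge0$. If $\lambda_{i+1}=\lambda_i$, then $\psi_{i+1}\ge\psi_i+\eps k/4$ by~\eqref{eq:gain}. Otherwise, monotonicity, \eqref{eq:double} and~\eqref{eq:price} give
\[
\psi_{i+1}\ge\Psi_{\lambda_{i+1}}(P_{s_i})\ge\psi_i-(5+8\beta)\,k\log_2(\lambda_{i+1}/\lambda_i).
\]
By~\eqref{eq:price}, these logarithms sum to $O(L)$. So the price changes $O(L)$ times, and the total loss in potential is $O(kL)$. Since every $\psi_i$ is $O(kL)$, the price stays the same only $O(L/\eps)$ times.\qed

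\section{Constantly Many Changes in Every Update}\label{sec:worst}

We prove Theorem~\ref{thm:worst} in three steps.

\subsection{Spreading the Changes Over an Epoch}

Run Step~1 of \epoch{} with $\eps=1$, and never replace $V$ within an epoch. For a core $K$, let $\med(K)$ be the first point of $\supp K$ that minimizes $\cost(\cdot,K)$. The \emph{target} of the epoch is $Y=\{\med(K):K\text{ a core of }(V,P)\}$. By~\eqref{eq:two}, Lemma~\ref{lem:quality} applies with $\kappa=2$. Together with~\eqref{eq:V}, it gives
\begin{equation}\label{eq:target}
\cost(Y,P)\le4\beta\,\OPT_{k+T}(P).
\end{equation}

\begin{lemma}\label{lem:next}
If consecutive epochs have parameters $P,\ell,T,Y$ and $P',\ell',T',Y'$, then $|Y'\setminus Y|\le M(T'+1)$, where $M=\lceil54/\gamma^2\rceil$.
\end{lemma}
\begin{proof}
We claim that $T\le\ell'$. Assume $T\ge1$. By~\eqref{eq:lazy} and Lemma~\ref{lem:stable},
\[
\OPT_{k-3T+1}(P')\le\OPT_{k-4T}(P)\le2\,\OPT_{k+2T}(P)\le2\,\OPT_k(P').
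\]
Since $2\beta\le\Lambda$, this gives $\ell'\ge3T-1\ge T$.

Now $\ell'<(T'+1)/\gamma$, so $T+1\le2(T'+1)/\gamma$ and $\ell<(T+1)/\gamma\le2(T'+1)/\gamma^2$. As $\med(K)$ depends only on $K$, Lemma~\ref{lem:newcores} completes the proof.
\end{proof}

We maintain the invariant that the last output of each epoch is $Y\cup D$. The first epoch starts on the empty instance, so its target is empty and it outputs $D$. Consider a later epoch that starts at time $t_0$, with parameters $P,T,Y$. Let $S$ consist of the previous output and the point updated at time $t_0$. For $y\in Y$, let $\pi(y)$ be a nearest point of $S$.

At each of the times $t_0,\dots,t_0+T$, we \emph{install} $M$ more points of $Y\setminus S$, or all remaining ones. The output consists of $D$, the installed points, and $\pi(y)$ for every other $y\in Y$. It has at most $k$ centers and gains at most $M+1$ centers per update. Since $S$ contains the previous target, Lemma~\ref{lem:next} shows that the invariant is preserved.

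Whenever the output is $Y\cup D$, it is $4\beta$-approximate, by~\eqref{eq:target} and~\eqref{eq:lazy}. This covers the first epoch, all epochs with $T=0$, and the last output of every epoch. If $T\ge1$, then \eqref{eq:lazy} and Lemma~\ref{lem:stable} give
\[
\cost(S,P)\le4\beta\,\OPT_k(P_{t_0-1})\le4\beta\,\OPT_{k-1}(P)\le8\beta\,\OPT_{k+T}(P).
\]
For each $y\in Y$, the output contains $y$ or $\pi(y)$. By~\eqref{eq:lazy} and~\eqref{eq:proj}, its cost at time $t$ is at most
\[
\cost(S,P)+2\,\cost(Y,P)\le16\beta\,\OPT_{k+T}(P)\le16\beta\,\OPT_k(P_t).
\]

\subsection{Keeping the Centers in the Current Input}

The set $U$ just constructed may contain points outside $\supp P_t$. A conversion that repairs this at a factor $2$ appears in~\cite{BCGLP24}; we include a proof. Maintain a partial injection $\varphi$ from $U$ to $\supp P_t$, and call a support point \emph{free} if it is not in the image. We require that no $u\in U$ is strictly closer to a free point than to $\varphi(u)$. An unmatched $u$ counts as being at infinite distance.

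A new center, or a center whose point is deleted, takes a nearest free point if there is one. When a center is removed or a point enters the support, at most one point becomes free. While some center prefers the newly freed point, that center moves to it and frees its old point, if it had one. This terminates because each move shortens a distance.

The image gains no point when a center is removed, and at most one point in each of the other cases. So it gains at most $M+2$ points per update. If $p$ is free and $u\in U$ is nearest to $p$, then $d(p,\varphi(u))\le d(p,u)+d(u,\varphi(u))\le2d(p,U)$. Outputting the image of $\varphi$ thus proves the first part of Theorem~\ref{thm:worst}. Removals can be bounded by $O(1)$ per update as well, by keeping a discarded center until it is deleted or its slot is needed.

\subsection{Both Bounds at Once for Insertions}

Use the opening stage, blocks and flushes of Section~\ref{sec:main} with $\eps=1/4$, and feed $Q$ to a single run of the algorithm above. We replace each restart by a gradual exchange of summaries, an idea also used in~\cite{Fan26}.

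When a block starts at time $s$, add the new point to $Q$ and call the result $G$. Let $H$ be $P_s$ with every point moved to its nearest center in $A_k(P_s,F_s)$. In each time step of the block, make up to $16$ extra updates to $Q$. These first add the weights of $H$ and then subtract those of $G$. By induction $|\supp G|\le2k+1$, so at most $4k$ extra updates are needed. A completed block lasts more than $k/4$ steps, so it ends with $Q=H+E$, whose support has at most $2k$ points.

Each insertion causes $O(1)$ updates, and each block causes $O(k)$. This gives both bounds on the number of changes.

For the cost, call an instance $J$ \emph{faithful} to $P$ if all nonempty sets $U$ of at most $k$ centers satisfy
\[
\cost(U,J)=O(\cost(U,P))\qquad\text{and}\qquad\cost(U,P)=O(\cost(U,J)+\OPT_k(P)).
\]
The instance $H$ is faithful to $P_s$, since their costs differ by at most $\beta\,\OPT_k(P_s)$. By Lemma~\ref{lem:error}, if $J$ is faithful to $P_s$, then $J+E$ is faithful to $P_t$. Now $G$ is one new point added either to the instance of the opening stage or to the instance $H+E$ of the previous block. So $G$ is faithful to $P_s$, with constants that do not depend on the block.

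At all times, $Q-E$ is pointwise at most $G+H$ and at least one of $G$ and $H$. Hence it is faithful to $P_s$, and $Q$ is faithful to $P_t$. A constant-factor approximation for $Q$ is therefore one for $P_t$. This completes the proof of Theorem~\ref{thm:worst}.

\appendix
\section{The Matching Lower Bound}

The following is essentially the lower bound of~\cite{LV17}. We include a proof to cover the whole range of parameters. A point may be inserted more than once.

\begin{proposition}\label{prop:lower}
Fix $c\ge1$, and let $n\ge k\ge2$ and $\Delta\ge1$. There is a stream of at most $n$ insertions, with aspect ratio at most $\Delta$, on which every sequence of $c$-approximate solutions makes $\Omega(\min\{n,kL\})$ changes.
\end{proposition}
\begin{proof}
Let $A=\lceil4c\rceil$. The number of changes is at least the number of distinct points that ever serve as centers. We give two streams, each consisting of rounds $j=1,\dots,J$.

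In the first stream, all distances are $1$. Round $j$ inserts $k$ new points, each $A^{j-1}$ times. Opening the new points costs at most $2kA^{j-2}$, and each unopened new point pays $A^{j-1}$. So a $c$-approximation opens at least $k/2$ of them. We can take $J=\Omega(\log(2+n/k))$.

In the second stream, round $j$ inserts $k-1$ new points. Distinct points of rounds $i\le j$ are at distance $A^{j-1}$, which defines an ultrametric. Opening the new points and one point of the first round costs at most $2(k-1)A^{j-2}$, and each unopened new point pays at least $A^{j-1}$. So a $c$-approximation opens at least $(k-1)/2$ of them. We can take $J=\min\{\lfloor n/(k-1)\rfloor,1+\lfloor\log_A\Delta\rfloor\}$.

Since $L\le\log_2(2+n/k)+\log_2\Delta$, one of the two streams gives the bound.
\end{proof}

\end{document}
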